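\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{geometry}

\newcommand{\MM}{{\mathscr M}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\fch}{{\mathbf 1}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Poisson equation with measure data]{Poisson equation with measure data: reconstruction formulas and sharp weak type estimates}
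\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klimsiak and Rozkosz proved that the right-hand side of the equation $-Lu=\mu$ is diffuse exactly when $u$, composed with the process generated by $L$, is of class (D), and gave a formula recovering the concentrated part $\mu_c$ from $u$. We extend their theorem from symmetric Dirichlet forms with a Green function to arbitrary transient right processes in weak duality, and we recover $\mu_c$ in total variation. We then ask whether class (D) can be replaced by a weak type condition. For the fractional Laplacian we show that the limit points of $t\Cp(|u|>t)$ as $t\to\infty$ lie between $c_{d,\alpha}\|\mu_c\|$ and $\|\mu_c\|$, where $c_{d,\alpha}$ is explicit and both bounds are attained. The weak type criterion holds for all symmetric operators satisfying a weak Harnack inequality. For radially decreasing Green functions this assumption is also necessary.
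\end{abstract}

\maketitle

{\sc MSC-Classification}: 35R06, 35R11, 31B15, 60J45.

\section{Introduction}
\label{sec1}

Let $D\subset\BR^d$ be open, let $0<\alpha\le2$, $\alpha<d$, and let $\mu$ be a signed Borel measure on $D$ with finite total variation $\|\mu\|$. The Dirichlet problem
\begin{equation}
\label{eq1.1}
(-\Delta)^{\alpha/2}u=\mu\quad\text{in }D,\qquad u=0\quad\text{on }D^c
\end{equation}
is solved by the Green potential $u=G_D\mu$. Write $\mu=\mu_d+\mu_c$, where the diffuse part $\mu_d$ vanishes on sets of zero capacity and the concentrated part $\mu_c$ is carried by such a set. One would like to read off $\mu_c$ from the large values of $u$. For $\alpha=2$ this can be done by means of the energy of $u$ on $\{n\le u\le2n\}$ (see \cite{DMOP}; nonlocal counterparts are given in \cite{K2} and \cite[Theorem 6.2]{KR}).

Klimsiak and Rozkosz \cite[Theorem 5.8]{KR} gave an answer in terms of the Poisson kernels $P_V$ of subsets $V$ of $D$. They proved that if $\rho$ is a weight, i.e. a strictly positive probability density, and $G_D\rho$ is bounded, then
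\begin{equation}
\label{eq1.2}
\lim_{n\to\infty}\sup_V\int_D\rho\,P_V(|u|-n)^+\,dx=\int_DG_D\rho\,d|\mu_c|.
\end{equation}
Consequently, if $X$ is the underlying Markov process, then
\begin{equation}
\label{eq1.3}
\mu\text{ is diffuse}\quad\Leftrightarrow\quad u(X)\text{ is of class (D) under $\BP_x$ for q.e. }x.
\end{equation}
Their theorem covers the equation $-Lu=\mu$, where $L$ is associated with a symmetric transient regular Dirichlet form, the resolvent is absolutely continuous, and the exit time from $D$ is finite. The sets $V$ are quasi open.

We strengthen \eqref{eq1.2} and \eqref{eq1.3} in two directions. Our first main result (Theorem \ref{th4.1}) keeps only the assumptions that serve to define $u$: the process is transient, it has a dual, and the potential of $|\mu|$ is a function. We do not need symmetry, a Dirichlet form, absolute continuity of the resolvent, finiteness of the exit time, or boundedness of $\mu$. Moreover, \eqref{eq1.2} holds pointwise and for each sign separately, and open sets $V$ always suffice. For bounded $\mu$ we recover the measure itself: the Riesz measures of the solutions of the obstacle problems with barriers $(u^\pm-n)^+$ converge to $\mu_c^\pm$ in total variation.

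The second direction is the main novelty of the paper. Condition \eqref{eq1.3} involves the values of $u(X)$ at all stopping times. It implies the weak type condition $t\BP_x(u^*>t)\to0$, where $u^*=\sup|u(X)|$, which involves only the sizes of the sets $\{|u|>t\}$. For continuous local martingales bounded in $L^1$ the two conditions are equivalent (see \cite{AGY,ELY}). This argument breaks down for nonlocal operators, because $u(X)$ may jump far above the level $t$. Our second main result (Theorem \ref{th6.5}) says that for problem \eqref{eq1.1} with $\alpha<2$,
\begin{equation}
\label{eq1.4}
c_{d,\alpha}\|\mu_c\|\le\liminf_{t\to\infty}t\Cp(|u|>t)\le\limsup_{t\to\infty}t\Cp(|u|>t)\le\|\mu_c\|,
\end{equation}
where $\Cp$ is the Green capacity of $D$ and
\begin{equation}
\label{eq1.5}
c_{d,\alpha}=\frac{\Gamma(d/2)}{\Gamma(\alpha/2)\,\Gamma(1+(d-\alpha)/2)}\in(0,1).
\end{equation}
The same bounds hold for $t\BP_x(u^*>t)$, with $G_D|\mu_c|(x)$ in place of $\|\mu_c\|$. Both constants are optimal for every $d$, $\alpha$ and $D$. The lower one is attained by Dirac masses, and the upper one by Hausdorff measures on Cantor sets of dimension $d-\alpha$.

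The key to \eqref{eq1.4} is an inequality for the Riesz potential $I\nu=|x|^{\alpha-d}*\nu$ of a positive measure and the corresponding capacity $\cp$ (Theorem \ref{th6.2}):
\begin{equation}
\label{eq1.6}
t\cp(I\nu>t)\ge c_{d,\alpha}\,\nu(I\nu>t),\quad t>0.
\end{equation}
It is a sharp converse of the classical estimate $t\cp(I\nu>t)\le\|\nu\|$, and to our knowledge it is new. The number $c_{d,\alpha}$ is the capacity of the unit ball. It also occurs in the sharp upper bound for the Lebesgue measure of $\{I\nu>t\}$, which Tang and Wang \cite{TW} recently derived from the classical estimate.

Our third main result (Theorem \ref{th5.2}) concerns general symmetric operators whose Green function satisfies a weak Harnack inequality. For such operators $\mu$ is diffuse as soon as one of the quantities
\[
t\BP_{\rho\cdot m}(u^*>t),\qquad t\Cp(|u|>t),\qquad t^{-1}\EE(T_tu,T_tu)
\]
tends to zero along some sequence $t\to\infty$. Here $m$ is the symmetrizing measure, $\EE$ is the form and $T_tu=(-t)\vee u\wedge t$. This cannot be extended to all operators considered in \cite{KR}. For radially decreasing Green functions the weak Harnack inequality is necessary (Proposition \ref{prop7.4}), and it fails for geometric stable operators.

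Several ingredients have classical origins. The limit of the reduced functions of $(u-n)^+$ was used by Arsove and Leutwiler \cite{AL} to define quasi-bounded and singular functions. For positive $\mu$, the link between quasi-boundedness of the potential and exceptional sets belongs to the theory of excessive measures (see \cite{FG,BB}). Lemma \ref{lem3.2} is a form of it, and Lemma \ref{lem3.1} is a form of the inverse maximum principle of \cite{DP,K1}. We prove both lemmas in the form we need. The proof of \eqref{eq1.6} uses the extension to a half-space familiar from \cite{CS} and Getoor's formula \cite{G1} for the mean exit time from a ball.

Sections \ref{sec2} and \ref{sec3} are preparatory, Sections \ref{sec4}--\ref{sec6} contain the main results, and Section \ref{sec7} contains examples and the counterexample.

\section{Preliminaries}
\label{sec2}

Throughout, $D$ is a Lusin metrizable space and $m$ is a $\sigma$-finite Borel measure on $D$. We write $\langle f,\nu\rangle=\int f\,d\nu$, and $\OO$ is the family of open subsets of $D$. A \emph{weight} is a strictly positive Borel function $\rho$ with $\langle\rho,m\rangle=1$.

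\subsection{Markov processes.}
Let $(X,\BP_x)$ and $(\hat X,\hat\BP_x)$ be Borel right processes on $D$ with semigroups $(p_t)$, $(\hat p_t)$ and potential kernels $R$, $\hat R$. We assume that they are in weak duality, i.e. $\langle fp_tg,m\rangle=\langle g\hat p_tf,m\rangle$ for Borel $f,g\ge0$. We also assume that they are transient, i.e. $Rf_0+\hat Rf_0\le1$ for some strictly positive Borel $f_0$. Functions vanish at the cemetery $\partial$, and $X_\infty=\partial$. We denote by $\TT$ the set of stopping times of $X$ and put
\[
\sigma_A=\inf\{t>0:X_t\in A\},\qquad H_Af(x)=\BE_xf(X_{\sigma_A}),\qquad P_V=H_{D\setminus V}.
\]
The process $f(X)$ is of \emph{class} (D) if $\{f(X_\tau),\tau\in\TT\}$ is uniformly integrable.

A set $N$ is $m$-polar if $\BP_m(\sigma_N<\infty)=0$, and q.e. means outside an $m$-polar set. We use the following standard facts (see \cite{BB} and \cite[Section 6]{GS}). Each $m$-polar set is contained in a Borel, $m$-null and $m$-polar set with absorbing complement. An inequality between excessive functions that holds a.e. holds q.e., and the same applies to finiteness. For a Borel set $A$ and an initial law $\pi$ there are compact sets $K_j\subset A$ with $\sigma_{K_j}\searrow\sigma_A$ $\BP_\pi$-a.s. If $v$ is excessive, then $v(X)$ is a right continuous supermartingale and
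\begin{equation}
\label{eq2.1}
t\BP_x(\sigma_{\{v>t\}}<\infty)\le v(x).
\end{equation}
Moreover, $H_Av$ is excessive, increases with $A$, is at most $v$, and equals $v$ on $A$ if $A$ is finely open.

\subsection{Potentials of measures.}
Let $\MM^+$ be the set of positive Borel measures $\nu$ for which the measure $\nu\hat R$ is $\sigma$-finite and absolutely continuous with respect to $m$. Its density has a Borel excessive version (see \cite[Section 6]{GS}), which we denote by $R\nu$. Thus
\[
\langle fR\nu,m\rangle=\langle\hat Rf,\nu\rangle,\quad f\ge0.
\]
We write $\mu\in\MM$ if $\mu=\mu^+-\mu^-$ with mutually singular $\mu^\pm\in\MM^+$. The \emph{solution} of
\begin{equation}
\label{eq2.2}
-Lu=\mu,
\end{equation}
where $L$ is the generator of $X$, is defined by $u=R\mu^+-R\mu^-$ on the set where $R|\mu|:=R\mu^++R\mu^-$ is finite, and by $u=0$ elsewhere. The exterior condition is encoded in the killing of $X$.

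We need three classical results.
\begin{enumerate}
\item[(P1)] (Rost's theorem; see \cite{R} and \cite[(2.12), (5.23)]{G2}.) If $\nu\in\MM^+$, $v$ is excessive and $v\le R\nu$ a.e., then $v=R\lambda$ a.e. for a unique $\lambda\in\MM^+$. Moreover, $\lambda=\hat\BP_\nu(\hat X_T\in\cdot)$ for some randomized stopping time $T$. In particular, $\|\lambda\|\le\|\nu\|$.
\item[(P2)] (Riesz decomposition property; see \cite[Chapter 1]{BB}.) If $v,v_1,v_2$ are excessive and finite a.e., and $v\le v_1+v_2$, then there are excessive $v_1',v_2'$ such that $v=v_1'+v_2'$ and $v_i'\le v_i$ a.e.
\item[(P3)] (Reciprocity.) If $\nu\in\MM^+$ and $\pi$ belongs to the dual class $\hat\MM^+$, then $\langle R\nu,\pi\rangle=\langle\hat R\pi,\nu\rangle$.
\end{enumerate}
To see (P3), use transience to write $R\nu$ and $\hat R\pi$ as increasing limits of potentials $Rg_j$ and $\hat Rf_i$ of nonnegative functions. Both sides then equal $\sup_{i,j}\langle f_iRg_j,m\rangle$.

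\subsection{Diffuse and concentrated measures.}
For a Borel set $B$ let
\[
\Cp(B)=\sup\{\lambda(B):\lambda\in\MM^+,\ R\lambda\le1\text{ a.e.}\}.
\]
This set function is countably subadditive. A measure is \emph{diffuse} if it vanishes on sets of zero capacity, and \emph{concentrated} if it is carried by one of them. As in \cite[Lemma 2.1]{FST}, each $\mu\in\MM$ splits uniquely into a diffuse part $\mu_d$ and a concentrated part $\mu_c$.

\subsection{The symmetric setting.}
By the \emph{symmetric setting} we mean that of \cite{KR}, without any condition on the lifetime. Thus $D$ is a locally compact separable metric space, $X=\hat X$ is the Hunt process of a symmetric transient regular Dirichlet form $\EE$ on $L^2(D;m)$, and $R(x,\cdot)\ll m$ for all $x$. Every finite positive measure $\nu$ then belongs to $\MM^+$, and $R\nu=\int r(\cdot,y)\,\nu(dy)$, where $r$ is the symmetric Green function. Furthermore, $\Cp$ is the usual $0$-order capacity of $\EE$. It is an outer regular Choquet capacity whose null sets are the $m$-polar sets. We recall some of its properties (see \cite[Sections 2.1, 2.2, 4.2, 4.3]{FOT}).
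\begin{enumerate}
\item[(C1)] If $A$ is compact, or open and relatively compact, then there is a measure $\gamma_A$ on $\bar A$ with $\|\gamma_A\|=\Cp(A)$ and $R\gamma_A=\BP_\cdot(\sigma_A<\infty)$.
\item[(C2)] If a finite positive measure $\lambda\ne0$ is carried by $B$, then $\Cp(B)\ge\|\lambda\|^2/\langle R\lambda,\lambda\rangle$.
\item[(C3)] If $f$ is a quasi-continuous element of the extended Dirichlet space, then $t^2\Cp(|f|\ge t)\le\EE(f,f)$.
\end{enumerate}
If $\lambda$ is carried by $\{R\nu>t\}$ and $R\lambda\le1$, then $t\|\lambda\|\le\langle R\nu,\lambda\rangle=\langle R\lambda,\nu\rangle\le\|\nu\|$. Hence
\begin{equation}
\label{eq2.3}
t\Cp(R\nu>t)\le\|\nu\|.
\end{equation}

\section{Potentials of diffuse and concentrated measures}
\label{sec3}

In this section and the next one we do not assume symmetry.

\begin{lemma}
\label{lem3.1}
Let $\nu,\lambda\in\MM^+$. If $R\nu\le R\lambda+a$ a.e. for some constant $a\ge0$, then $\nu_c\le\lambda_c$.
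\end{lemma}
\begin{proof}
By (P1), $R\nu\wedge a=R\beta$ for some $\beta\in\MM^+$. The measure $\beta$ is diffuse since its potential is bounded. With $\eta=\lambda+\beta$ we have $R\nu\le R\eta$ a.e.

Let $\Cp(B)=0$. For compact $K\subset B$, the measure $\xi=\hat\BP_{f_0\cdot m}(\hat X_{\hat\sigma_K}\in\cdot)$ is carried by $K$, and $\xi\hat R\le(f_0\cdot m)\hat R=Rf_0\cdot m\le m$. Hence $\xi=0$. It follows that the coexcessive function $\varphi=\hat\BP_\cdot(\hat\sigma_B<\infty)$ vanishes $m$-a.e. Since $\eta\hat R\ll m$, we get $\langle\varphi,\eta\rangle=\lim_{q\to\infty}\langle q\hat R_q\varphi,\eta\rangle=0$, where $(\hat R_q)$ is the resolvent of $\hat X$. Therefore, with $T$ from (P1),
\[
\nu(B)=\hat\BP_\eta(\hat X_T\in B)=\hat\BP_\eta(T=0,\hat X_0\in B)\le\eta(B)=\lambda(B).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem3.2}
If $\beta\in\MM^+$ is diffuse, then there are measures $0\le\beta_n\le\beta$ such that
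\[
R\beta\le n+R\beta_n\quad\text{and}\quad R\beta_n\to0\quad\text{q.e.}
\]
If $\beta$ is finite, then also $\|\beta_n\|\to0$.
\end{lemma}
\begin{proof}
Put $v=R\beta$, $B_n=\{v>n\}$ and $q_n=H_{B_n}v$. Choose $0<f\le f_0$ with $\langle fv,m\rangle<\infty$, and let $\pi_n=\BP_{f\cdot m}(X_{\sigma_{B_n}}\in\cdot)$. The measures $\pi_nR$ decrease and are dominated by $\hat Rf\cdot m$. Taking minima, we may choose their coexcessive densities $g_n=\hat R\pi_n$ so that $\hat Rf\ge g_1\ge g_2\ge\dots$ everywhere. Let $g=\lim g_n$. If $R\lambda\le1$, then by (P3) and \eqref{eq2.1},
\[
\langle g,\lambda\rangle\le\langle R\lambda,\pi_n\rangle\le\pi_n(D)\le n^{-1}\langle fv,m\rangle\to0.
\]
Thus $\Cp(g>0)=0$, so $g=0$ $\beta$-a.e. Since $\langle\hat Rf,\beta\rangle<\infty$, (P3) and dominated convergence give $\langle fq_n,m\rangle=\langle g_n,\beta\rangle\to0$. The functions $q_n$ are excessive and decrease, so by \eqref{eq2.1} the sets $\{\lim q_n>\varepsilon\}$ are $m$-polar. Hence $q_n\to0$ q.e.

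Since $B_n$ is finely open, $v\le n+q_n$. By (P1) and (P2), $\beta=\beta_n'+\beta_n$ with $R\beta_n'\le n$ and $R\beta_n\le q_n$ q.e. This proves the first assertion. The second one follows from the estimate $\|\beta_n\|\le\varepsilon^{-1}\langle fq_n,m\rangle+\beta(\hat Rf<\varepsilon)$, because $\hat Rf$ is strictly positive.
\end{proof}

From now on $\mu\in\MM$, $u$ is the solution of \eqref{eq2.2}, and $A_t=\{|u|>t\}$. We denote by $(w,\nu)$ any of the three pairs
\begin{equation}
\label{eq3.1}
(u^+,\mu_c^+),\qquad(u^-,\mu_c^-),\qquad(|u|,|\mu_c|).
\end{equation}

\begin{proposition}
\label{prop3.3}
There exist measures $\beta_n\in\MM^+$ and a Borel $m$-polar set $N$ with absorbing complement such that on $D\setminus N$ we have $R\beta_n\le2R|\mu|<\infty$, $R\beta_n\to0$, and for each pair \eqref{eq3.1},
\begin{align}
\label{eq3.2}
|w-R\nu|&\le n+R\beta_n,\quad n\ge1,\\
\label{eq3.3}
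H_{A_t}R\nu&=R\nu,\quad t>0.
\end{align}
The measures $\beta_n$ are diffuse, and $\|\beta_n\|\to0$ if $\mu$ is bounded.
\end{proposition}
\begin{proof}
By (P1), $R\mu_c^+\wedge R\mu_c^-=R\eta$ for some $\eta\in\MM^+$. By Lemma \ref{lem3.1}, $\eta_c\le\mu_c^+\wedge\mu_c^-=0$. Since $(R\mu_c^+-R\mu_c^-)^\pm=R\mu_c^\pm-R\eta$, we have
\[
|u^\pm-R\mu_c^\pm|\le R\eta+R|\mu_d|\le R|\mu|\quad\text{q.e.}
\]
Apply Lemma \ref{lem3.2} to the diffuse measure $\beta=2(\eta+|\mu_d|)$, which satisfies $\|\beta\|\le2\|\mu\|$ by (P1). This gives the measures $\beta_n$, and shows that \eqref{eq3.2} holds q.e.

By (P1), $H_{A_t}R\nu=R\lambda$ for some $\lambda\in\MM^+$. On the finely open set $A_t$ we have $R\nu=R\lambda$ a.e., and outside it $R\nu\le t+1+R\beta_1$ a.e. by \eqref{eq3.2}. Thus $R\nu\le R(\lambda+\beta_1)+t+1$ a.e., and Lemma \ref{lem3.1} yields $\nu\le\lambda$. Hence $R\nu\le H_{A_t}R\nu\le R\nu$ q.e. By monotonicity in $t$, it suffices to have \eqref{eq3.3} for integer $t$. We therefore have only countably many exceptional sets, and we enclose them in one set $N$.
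\end{proof}

\begin{definition}
A probability measure $\pi$ on $D$ is \emph{admissible} if $\pi(N)=0$ and $\langle R|\mu|,\pi\rangle<\infty$.
\end{definition}

Thus $\delta_x$ is admissible for q.e. $x$, and $\rho\cdot m$ is admissible for each weight $\rho$ with $\langle\hat R\rho,|\mu|\rangle<\infty$. Every weight dominates a positive multiple of such a weight. By dominated convergence, $\langle R\beta_n,\pi\rangle\to0$ for admissible $\pi$.

\section{Reconstruction by harmonic measures and obstacle problems}
\label{sec4}

Let $e_n$ be the least excessive function that majorizes $(w-n)^+$ a.e., i.e. the solution of the obstacle problem with this barrier. It is the excessive version of the essential infimum of all such majorants. Since $e_n\le R|\mu|$, by (P1) we have $e_n=R\nu_n$ for some $\nu_n\in\MM^+$.

\begin{theorem}
\label{th4.1}
Let $\mu\in\MM$, let $u$ be the solution of \eqref{eq2.2}, and let $(w,\nu)$ be one of the pairs \eqref{eq3.1}.
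\begin{enumerate}[\rm(i)]
\item For every admissible $\pi$,
\begin{align*}
\lim_{n\to\infty}\sup_{V\in\OO}\langle P_V(w-n)^+,\pi\rangle
&=\lim_{n\to\infty}\sup_{\tau\in\TT}\BE_\pi(w-n)^+(X_\tau)\\
&=\lim_{t\to\infty}\langle P_{\{|u|\le t\}}w,\pi\rangle=\langle R\nu,\pi\rangle.
\end{align*}
\item If $\mu$ is diffuse, then $u(X)$ is of class {\rm(D)} under $\BP_\pi$ for every admissible $\pi$. Conversely, $\mu$ is diffuse if $u(X)$ is of class {\rm(D)} under $\BP_x$ for a.e. $x$, or under $\BP_{\rho\cdot m}$ for some weight $\rho$.
\item We have $\nu_n\ge\nu$ for all $n$. If $\mu$ is bounded, then $\|\nu_n-\nu\|\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Under $\BP_\pi$ the process does not visit $N$. By \eqref{eq3.2}, \eqref{eq3.3} and \eqref{eq2.1},
\[
|\langle H_{A_t}w,\pi\rangle-\langle R\nu,\pi\rangle|\le n\BP_\pi(\sigma_{A_t}<\infty)+\langle R\beta_n,\pi\rangle\le\frac nt\langle R|\mu|,\pi\rangle+\langle R\beta_n,\pi\rangle.
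\]
Letting $t\to\infty$ and then $n\to\infty$, we get the last equality. By \eqref{eq3.2} again,
\begin{equation}
\label{eq4.1}
(w-n)^+\le R\nu+R\beta_n\quad\text{on }D\setminus N.
\end{equation}
Hence $\BE_\pi(w-n)^+(X_\tau)\le\langle R\nu+R\beta_n,\pi\rangle$ for all $\tau\in\TT$, so the first two limits are at most $\langle R\nu,\pi\rangle$.

For the opposite inequality choose compact sets $K_j\subset A_t$ with $\sigma_{K_j}\searrow\sigma_{A_t}$ $\BP_\pi$-a.s. The sets $D\setminus K_j$ are open and $w(X)$ is right continuous. By Fatou's lemma,
\[
\sup_{V\in\OO}\langle P_V(w-n)^+,\pi\rangle\ge\langle H_{A_t}(w-n)^+,\pi\rangle\ge\langle H_{A_t}w,\pi\rangle-n\BP_\pi(\sigma_{A_t}<\infty).
\]
The right-hand side tends to $\langle R\nu,\pi\rangle$ as $t\to\infty$.

(ii) By (i), for admissible $\pi$ the process $u(X)$ is of class (D) under $\BP_\pi$ if and only if $\langle R|\mu_c|,\pi\rangle=0$. Class (D) passes from $\BP_{\rho\cdot m}$ to $\BP_{\rho'\cdot m}$ if $\rho'\le C\rho$, so we may assume that $\rho\cdot m$ is admissible. It remains to note that $R|\mu_c|=0$ a.e. only if $\mu_c=0$.

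(iii) By \eqref{eq3.2}, $R\nu\le w+1+R\beta_1\le R(\nu_n+\beta_1)+n+1$ a.e. Hence $\nu\le\nu_n$ by Lemma \ref{lem3.1}. By \eqref{eq4.1}, $R\nu_n\le R(\nu+\beta_n)$ a.e., so $\|\nu_n\|\le\|\nu\|+\|\beta_n\|$ by (P1). For bounded $\mu$ this gives $\|\nu_n-\nu\|\le\|\beta_n\|\to0$.
\end{proof}

\begin{remark}
In the symmetric setting, take $\pi=\rho\cdot m$ with $R\rho$ bounded and $w=|u|$. The supremum over quasi open sets lies between the two suprema in (i). Theorem \ref{th4.1} therefore contains \cite[Theorem 5.8]{KR}.
\end{remark}

\section{Weak type characterization of diffuse measures}
\label{sec5}

In this section we work in the symmetric setting and $\mu$ is bounded. Put $u^*=\sup_{t\ge0}|u(X_t)|$ and $C_\pi(B)=\BP_\pi(\sigma_B<\infty)$. For admissible $\pi$, right continuity gives $\BP_\pi(u^*>t)=C_\pi(|u|>t)$. The first lemma eliminates the diffuse part and the cancellations between $\mu^+$ and $\mu^-$.

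\begin{lemma}
\label{lem5.1}
Let $\mathsf C=\Cp$, or let $\mathsf C=C_\pi$ with admissible $\pi$. Then $t\mathsf C(|u|>t)$ and $t\mathsf C(R|\mu_c|>t)$ have the same lower limit and the same upper limit as $t\to\infty$. The upper limit is at most $\|\mu_c\|$ in the first case, and at most $\langle R|\mu_c|,\pi\rangle$ in the second.
\end{lemma}
\begin{proof}
Let $f=\big||u|-R|\mu_c|\big|$ and $\varepsilon>0$. By \eqref{eq3.2}, $\{f>\varepsilon t\}\subset N\cup\{R\beta_n>\varepsilon t-n\}$. By \eqref{eq2.3} or \eqref{eq2.1}, $\limsup_t\varepsilon t\mathsf C(f>\varepsilon t)$ is therefore at most $\|\beta_n\|$ or $\langle R\beta_n,\pi\rangle$, respectively. Letting $n\to\infty$, we get $t\mathsf C(f>\varepsilon t)\to0$. By subadditivity,
\[
\mathsf C(|u|>(1+\varepsilon)t)\le\mathsf C(R|\mu_c|>t)+\mathsf C(f>\varepsilon t),
\]
and the same holds with $|u|$ and $R|\mu_c|$ interchanged. This proves the first assertion. The second one follows from \eqref{eq2.3} and \eqref{eq2.1}.
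\end{proof}

Let $m_B$ denote the restriction of $m$ to a ball $B$, normalized to have mass one. We consider the following local doubling and weak Harnack condition.
\begin{enumerate}
\item[(H)] For every compact $K\subset D$ there are $C\ge1$ and $a_0>0$ such that for all $x,z\in K$ and $0<a\le a_0$, the ball $B=B(z,a)$ satisfies
\[
m(B)\le Cm(B(z,a/2))<\infty,\qquad\langle r(x,\cdot),m_B\rangle\le C\inf_{y\in B}r(x,y).
\]
\end{enumerate}

\begin{theorem}
\label{th5.2}
Assume {\rm(H)}. Let $\mu$ be bounded and let $u$ be the solution of \eqref{eq2.2}. The following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $\mu$ is diffuse.
\item $\liminf_{t\to\infty}t\BP_{\rho\cdot m}(u^*>t)=0$ for some weight $\rho$.
\item $\liminf_{t\to\infty}t\Cp(|u|>t)=0$.
\item $\liminf_{t\to\infty}t^{-1}\EE(T_tu,T_tu)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem5.1}, (a) implies (b) and (c). Since $u$ is quasi-continuous (see \cite[Lemma 5.1]{KR}), (d) implies (c) by (C3). Assume (a), and let $\mu_j$ be the restriction of $\mu$ to $\{R|\mu|\le j\}$. Then $|\mu_j|$ has finite energy and $u_j=R\mu_j\to u$ q.e. By the Markov property of $\EE$,
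\[
\EE(T_tu_j,T_tu_j)\le\EE(u_j,T_tu_j)=\langle T_tu_j,\mu_j\rangle\le\langle R|\mu|\wedge t,|\mu|\rangle.
\]
By lower semicontinuity, $\EE(T_tu,T_tu)$ obeys the same bound. This bound is $o(t)$ because $R|\mu|<\infty$ $|\mu|$-a.e. Thus (d) holds.

Suppose now that $\mu_c\ne0$. We show that (b) and (c) fail. Fix a weight $\rho$; we may assume that $\rho\cdot m$ is admissible. Choose a compact $F$ with $\Cp(F)=0$ and $\nu:=\fch_F|\mu_c|\ne0$, and put $v=R\nu$. Let $K$ be a compact neighbourhood of $F$ and let $C,a_0$ be as in (H). Write $B_j(z)=B(z,2^{-j}a_0)$. Decreasing $a_0$, we may assume that $B_0(z)\subset K$ for $z\in F$. By (H), the averages $M_j(z)=\langle v,m_{B_j(z)}\rangle$ satisfy
\begin{equation}
\label{eq5.1}
M_{j+1}(z)\le CM_j(z),\qquad M_j(z)\le C\inf_{B_j(z)}v<\infty,\qquad z\in F.
\end{equation}
Cover $F$ by finitely many balls $B_2(z_i)$ with $z_i\in F$, and let $W=\bigcup_iB_0(z_i)$. For each $z\in F$ there is $i$ with $B_2(z_i)\subset B_1(z)\subset B_0(z_i)$. Hence $M_1$ is bounded on $F$. The function $R(\fch_K\rho)$ is strictly positive on $W$, and by (H) its infimum over $B_0(z_i)$ is at least $C^{-1}$ times its average. Hence $b:=\inf_WR\rho>0$.

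We now use a stopping argument of Calder\'on--Zygmund type. Fix $t>\sup_FM_1$ and $J\ge1$. For $z\in F$ let $j(z)$ be the least $j\in\{1,\dots,J\}$ with $M_j(z)>Ct$, and let $j(z)=J$ if there is none. By \eqref{eq5.1}, $M_{j(z)}(z)\le C^2t$, and the measure
\[
\lambda=\int_Fm_{B_{j(z)}(z)}\,\nu(dz)
\]
is carried by $(W\cap\{v>t\})\cup F_J$, where $F_J=\bigcup_{z\in F}B_J(z)$. By (H), $R\lambda\le Cv$ on $K$. Therefore
\[
\langle R\lambda,\lambda\rangle\le C\int_FM_{j(z)}(z)\,\nu(dz)\le C^3t\|\nu\|.
\]
Since $\|\lambda\|=\|\nu\|$ and $\Cp(F_J)\to0$ as $J\to\infty$, property (C2) gives
\[
t\Cp(W\cap\{v>t\})\ge C^{-3}\|\nu\|.
\]
For compact $S\subset W\cap\{v>t\}$ we have $C_{\rho\cdot m}(S)=\langle R\rho,\gamma_S\rangle\ge b\Cp(S)$ by (C1). Hence also $tC_{\rho\cdot m}(v>t)\ge bC^{-3}\|\nu\|$. Since $v\le R|\mu_c|$, Lemma \ref{lem5.1} shows that (b) and (c) fail.
\end{proof}

\section{Sharp estimates for the fractional Laplacian}
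\label{sec6}

In this section $0<\alpha<\min\{2,d\}$, $D\subset\BR^d$ is open, and $X$ is the isotropic $\alpha$-stable process killed on leaving $D$. We put
\[
s=d-\alpha,\qquad k=2-\alpha,\qquad I\nu(x)=\int|x-z|^{-s}\,\nu(dz).
\]
Theorem \ref{th6.5} below is not affected if the operator is multiplied by a constant. We therefore normalize it so that the Green function of $\BR^d$ is $|x-z|^{-s}$, and we write $\cp$ for the capacity in the case $D=\BR^d$. It is classical (see \cite[Chapter II]{L}) that
\begin{equation}
\label{eq6.1}
\cp(B(z,a))=c_{d,\alpha}a^s
\end{equation}
with $c_{d,\alpha}$ as in \eqref{eq1.5}. The difference $I\nu-R\nu$ is the integral of $I\nu$ against a subprobability measure on $D^c$. Hence, if $\nu\ge0$ is carried by a compact $F\subset D$ and $R\nu$ is extended by zero outside $D$, then
\begin{equation}
\label{eq6.2}
I\nu-\|\nu\|\dist(F,D^c)^{-s}\le R\nu\le I\nu\quad\text{on }\BR^d.
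\end{equation}
In particular, $\cp\le\Cp$ on subsets of $D$, and the two capacities have the same null sets there.

\subsection{A reverse weak type inequality.}
For a finite positive measure $\nu\ne0$ with compact support we set
\[
U(x,y)=\int(|x-z|^2+y^2)^{-s/2}\,\nu(dz),\qquad h_t(x)=\sup\{y>0:U(x,y)>t\},
\]
where $\sup\emptyset=0$. The function $U(x,\cdot)$ is continuous on $(0,\infty)$ and decreases strictly from $I\nu(x)$ to $0$. Hence $\{h_t>0\}=\{I\nu>t\}$, and $U(x,h_t(x))=t$ on this set. The function $h_t$ is lower semicontinuous and bounded, and it has compact support.

The next lemma involves the operator $\Lambda=(-\Delta)^{k/2}$ of the complementary order, with symbol $|\xi|^k$. It shows that $I\nu$ is a multiple of $\int_0^\infty\Lambda(h_t^k)\,dt$, and that the layers $\Lambda(h_t^k)$ have a universal upper bound. Put
\[
\kappa_1=\frac{2^k\Gamma(1+k/2)\Gamma((d+k)/2)}{\Gamma(d/2)},\qquad\kappa_2=\frac{2^k\Gamma(1+k/2)}{\Gamma(\alpha/2)},
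\]
and note that $\kappa_2/\kappa_1=c_{d,\alpha}$.

\begin{lemma}
\label{lem6.1}
For every nonnegative $\psi\in C_c^\infty(\BR^d)$,
\begin{gather}
\label{eq6.3}
\int h_t^k\,\Lambda\psi\,dx\le\kappa_1\int\psi\,dx,\quad t>0,\\
\label{eq6.4}
\lim_{\delta\searrow0}\int_\delta^\infty\!\!\int h_t^k\,\Lambda\psi\,dx\,dt=\kappa_2\int I\psi\,d\nu.
\end{gather}
\end{lemma}
\begin{proof}
Suppose that $y_0:=h_t(x_0)>0$. Put $a_z=|x_0-z|^2+y_0^2$. Let $M$ be the mass and $z_0$ the barycentre of the measure $a_z^{-s/2-1}\nu(dz)$. The function $a\mapsto a^{-s/2}$ is convex, and $|x-z|^2-|x_0-z|^2$ is affine in $z$. Therefore
\begin{align*}
U(x,y)&\ge t-\frac s2\int a_z^{-s/2-1}\big(|x-z|^2+y^2-a_z\big)\,\nu(dz)\\
&=t-\frac{sM}2\big(|x-z_0|^2+y^2-\ell^2\big),\qquad\ell^2:=|x_0-z_0|^2+y_0^2.
\end{align*}
Thus $U(x,y)>t$ whenever $|x-z_0|^2+y^2<\ell^2$. This means that
\[
h_t^k(x)\ge\varphi(x):=\big((\ell^2-|x-z_0|^2)^+\big)^{k/2}\quad\text{for all }x,\qquad h_t^k(x_0)=\varphi(x_0).
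\]
By Getoor's formula \cite{G1}, $\varphi/\kappa_1$ is the mean exit time from $B(z_0,\ell)$ of the $k$-stable process with semigroup $Q_\varepsilon=e^{-\varepsilon\Lambda}$. By the Markov property, $\varphi\le\kappa_1\varepsilon+Q_\varepsilon\varphi$. Consequently,
\[
h_t^k(x_0)-Q_\varepsilon(h_t^k)(x_0)\le\kappa_1\varepsilon.
\]
This inequality is trivial if $h_t(x_0)=0$, so it holds everywhere. Integrating it against $\psi$, we get $\int h_t^k\,\varepsilon^{-1}(\psi-Q_\varepsilon\psi)\,dx\le\kappa_1\int\psi\,dx$. Since $\varepsilon^{-1}(\psi-Q_\varepsilon\psi)\to\Lambda\psi$ uniformly, \eqref{eq6.3} follows.

To prove \eqref{eq6.4}, recall that $|\Lambda\psi(x)|\le C(1+|x|)^{-d-k}$ and $\int\Lambda\psi\,dx=0$. We have
\[
\int_\delta^\infty h_t^k(x)\,dt=\int_0^\infty(U(x,y)-\delta)^+ky^{k-1}\,dy.
\]
This function of $x$ is integrable, because $\{U>\delta\}$ is bounded and $U\le I\nu\in L^1_{loc}$. Hence the double integral in \eqref{eq6.4} equals
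\[
\int_0^\infty J_\delta(y)ky^{k-1}\,dy,\qquad J_\delta(y):=\int(U(x,y)-\delta)^+\Lambda\psi(x)\,dx.
\]
Clearly $|J_\delta|\le\int I\nu\,|\Lambda\psi|\,dx<\infty$. Fix $\theta\in(0,k)$ with $\theta>k-s$. Since $\nu$ has compact support,
\[
|U(x,y)-U(0,y)|\le Cy^{-s}\min\{1,(1+|x|)^2y^{-2}\}\le Cy^{-s-\theta}(1+|x|)^\theta.
\]
Subtracting the constant $(U(0,y)-\delta)^+$ in the definition of $J_\delta$, we get $|J_\delta(y)|\le Cy^{-s-\theta}$, uniformly in $\delta\ge0$. By dominated convergence, the limit in \eqref{eq6.4} equals $\int_0^\infty J_0(y)ky^{k-1}\,dy$.

We compute this integral by the Fourier transform. From the formula $b^{-s/2}=\Gamma(s/2)^{-1}\int_0^\infty e^{-ab}a^{s/2-1}\,da$, the transform of $x\mapsto(|x|^2+y^2)^{-s/2}$ is
\[
\Phi(\xi,y)=\frac{\pi^{d/2}}{\Gamma(s/2)}\int_0^\infty a^{-\alpha/2-1}e^{-ay^2-|\xi|^2/(4a)}\,da>0.
\]
Since $\int_0^\infty e^{-ay^2}ky^{k-1}\,dy=\Gamma(1+k/2)a^{-k/2}$ and $\alpha+k=2$, we obtain
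\[
\Phi(\xi,0)=\frac{\pi^{d/2}}{\Gamma(s/2)}\,\frac{2^\alpha\Gamma(\alpha/2)}{|\xi|^\alpha},\qquad
\int_0^\infty\Phi(\xi,y)ky^{k-1}\,dy=\frac{\pi^{d/2}}{\Gamma(s/2)}\,\frac{4\Gamma(1+k/2)}{|\xi|^2}.
\]
Thus $|\xi|^k\int_0^\infty\Phi(\xi,y)ky^{k-1}\,dy=\kappa_2\Phi(\xi,0)$. The function $|\xi|^{-\alpha}\hat\psi(\xi)$ is integrable, so Parseval's formula and Fubini's theorem give
\[
\int_0^\infty J_0(y)ky^{k-1}\,dy=\frac{\kappa_2}{(2\pi)^d}\int\Phi(\xi,0)\hat\nu(\xi)\overline{\hat\psi(\xi)}\,d\xi=\kappa_2\int I\psi\,d\nu.\qedhere
\]
\end{proof}

\begin{theorem}
\label{th6.2}
For every finite positive measure $\nu$ on $\BR^d$ and every $t>0$,
\[
t\cp(I\nu>t)\ge c_{d,\alpha}\,\nu(I\nu>t).
\]
Equality holds if $\nu$ is a Dirac mass.
\end{theorem}
\begin{proof}
The set $W=\{I\nu>t\}$ is open. Let $F\subset W$ be compact with $\nu(F)>0$, let $\nu'=\fch_F\nu$, and let $t'>t$. The function $I\nu'$ is continuous outside $F$ and vanishes at infinity. Hence $S=F\cup\{I\nu'\ge t'\}$ is a compact subset of $W$. Choose a compact $K\subset W$ whose interior contains $S$. The equilibrium measure $\gamma$ of $K$ in $\BR^d$ has mass $\cp(K)$, and $I\gamma=1$ in the interior of $K$. Mollifying $\gamma$, we obtain a nonnegative $\psi\in C_c^\infty(\BR^d)$ such that
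\[
\int\psi\,dx=\cp(K),\qquad I\psi=1\text{ in a neighbourhood of }S.
\]
Since $\alpha+k=2$, the function $\Lambda\psi$ is a constant multiple of $\Delta I\psi$. It therefore vanishes on $S$.

Apply Lemma \ref{lem6.1} to $\nu'$. For $\tau\ge t'$ the function $h_\tau$ vanishes outside $S$, so $\int h_\tau^k\Lambda\psi\,dx=0$. Using \eqref{eq6.3} for $\tau<t'$, we get from \eqref{eq6.4} that
\[
\kappa_2\nu(F)=\kappa_2\int I\psi\,d\nu'\le\kappa_1t'\cp(K)\le\kappa_1t'\cp(W).
\]
It remains to let $t'\searrow t$ and take the supremum over $F$. The case of equality follows from \eqref{eq6.1}.
\end{proof}

For measures of the critical dimension $s$ the constant improves to $1$ as $t\to\infty$.

\begin{lemma}
\label{lem6.3}
Let $\nu$ be a finite positive concentrated measure with compact support, and suppose that $\nu(B(x,a))\le Ma^s$ for all balls. Then there is $C$ such that $\cp(I\nu>t)\ge\|\nu\|/(t+C)$ for all $t>0$.
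\end{lemma}
\begin{proof}
We may assume that $\nu\ne0$. Put $p(x,y)=(|x|^2+y^2)^{-s/2}$ and $q(x,y)=y(|x|^2+y^2)^{-(s+1)/2}$. Summing over dyadic annuli, we get $\int q(x-z,y)\,\nu(dz)\le C_1$ for all $x$ and $y>0$. In particular, $|\nabla_xU(x,y)|\le sC_1/y$.

The restriction of $\nu$ to $\{I\nu\le n\}$ has finite energy, so it vanishes by (C2). Thus $I\nu=\infty$ $\nu$-a.e. Let $t_1=t+sC_1$ and $a(z)=h_{t_1}(z)$. For $\nu$-a.e. $z$ we have $a(z)>0$ and $U(z,a(z))=t_1$. Hence $I\nu>U(\cdot,a(z))\ge t$ on $B_z:=B(z,a(z))$. The measure $\lambda=\int m_{B_z}\,\nu(dz)$ is therefore carried by $\{I\nu>t\}$.

With $a=a(z)\vee a(z')$ we have
\[
\langle Im_{B_z},m_{B_{z'}}\rangle\le p(z-z',a)+C_2q(z-z',a).
\]
Indeed, if $|z-z'|\le4a$, then the left-hand side is at most a constant times $a^{-s}$. Otherwise it is at most $(|z-z'|-2a)^{-s}$, and the mean value theorem applies. Now $p(\cdot,a)\le p(\cdot,a(z))$ and $q(\cdot,a)\le q(\cdot,a(z))+q(\cdot,a(z'))$. Integrating with respect to $\nu\otimes\nu$ gives $\langle I\lambda,\lambda\rangle\le(t_1+2C_1C_2)\|\nu\|$, and the lemma follows from (C2).
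\end{proof}

\subsection{The Dirichlet problem.}
The following lemma transfers lower bounds from $\BR^d$ to $D$, and from capacities to hitting probabilities.

\begin{lemma}
\label{lem6.4}
Let $\nu$ be a finite positive measure on $D$ and let $c>0$. Suppose that $\liminf_{t\to\infty}t\cp(I(\fch_F\nu)>t)\ge c\nu(F)$ for every compact $F\subset D$. Then
\[
\liminf_{t\to\infty}t\Cp(R\nu>t)\ge c\|\nu\|,\qquad\liminf_{t\to\infty}t\BP_x(\sigma_{\{R\nu>t\}}<\infty)\ge cR\nu(x),\quad x\in D.
\]
\end{lemma}
\begin{proof}
For compact $F\subset D$ consider the open set $A_t^F=\{R(\fch_F\nu)>t\}$. By \eqref{eq6.2}, it lies within distance $(\|\nu\|/t)^{1/s}$ of $F$, and
\begin{equation}
\label{eq6.5}
\liminf_{t\to\infty}t\Cp(A_t^F)\ge c\nu(F).
\end{equation}
Taking the supremum over $F$ gives the first assertion.

Fix $F$, and for large $t$ let $\gamma_t$ be the measure associated with $A_t^F$ by (C1). Let $W\subset D$ be open and let $K\subset W\cap F$ be compact. There is $\delta>0$ such that $\dist(A_t^K,D\setminus W)\ge\delta$ for large $t$. Suppose that $\lambda$ is carried by $A_t^K$ and $R\lambda\le1$. Since $R\gamma_t=1$ on $A_t^F\supset A_t^K$,
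\[
\|\lambda\|=\langle R\gamma_t,\lambda\rangle=\langle R\lambda,\gamma_t\rangle\le\gamma_t(W)+\delta^{-s}\|\lambda\|\,\|\gamma_t\|.
\]
By \eqref{eq2.3}, the last term is at most $\delta^{-s}\|\nu\|^2t^{-2}$. Hence $\Cp(A_t^K)\le\gamma_t(W)+O(t^{-2})$. Applying \eqref{eq6.5} to $K$ and taking the supremum over $K$, we get
\[
\liminf_{t\to\infty}t\gamma_t(W)\ge c\nu(W\cap F).
\]
We use this for the open sets $W=\{r(x,\cdot)>b\}$ and integrate over $b>0$. By Fatou's lemma, $\liminf_ttR\gamma_t(x)\ge cR(\fch_F\nu)(x)$. Since $R\gamma_t(x)\le\BP_x(\sigma_{\{R\nu>t\}}<\infty)$ and $F$ is arbitrary, the second assertion follows.
\end{proof}

\begin{theorem}
\label{th6.5}
Let $0<\alpha<\min\{2,d\}$, let $D\subset\BR^d$ be open, and let $u$ be the solution of \eqref{eq1.1} with a bounded signed measure $\mu$. Then
\[
c_{d,\alpha}\|\mu_c\|\le\liminf_{t\to\infty}t\Cp(|u|>t)\le\limsup_{t\to\infty}t\Cp(|u|>t)\le\|\mu_c\|,
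\]
and for every admissible $\pi$,
\[
c_{d,\alpha}\langle R|\mu_c|,\pi\rangle\le\liminf_{t\to\infty}t\BP_\pi(u^*>t)\le\limsup_{t\to\infty}t\BP_\pi(u^*>t)\le\langle R|\mu_c|,\pi\rangle.
\]
If $\mu_c$ is a Dirac mass, then both limits exist and equal the lower bounds. If $|\mu_c|(B(x,a))\le Ma^{d-\alpha}$ for all balls, then both limits exist and equal the upper bounds. Every nonempty $D$ carries nonzero concentrated measures of both kinds.
\end{theorem}
\begin{proof}
The upper bounds are contained in Lemma \ref{lem5.1}. For compact $F\subset D$ the measure $\nu=\fch_F|\mu_c|$ is concentrated, so $I\nu=\infty$ $\nu$-a.e., as in the proof of Lemma \ref{lem6.3}. By Theorem \ref{th6.2}, $|\mu_c|$ thus satisfies the assumption of Lemma \ref{lem6.4} with $c=c_{d,\alpha}$. Under the growth condition it does so with $c=1$, by Lemma \ref{lem6.3}. Lemma \ref{lem6.4}, Fatou's lemma and Lemma \ref{lem5.1} now give the lower bounds, and also the assertion under the growth condition.

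Let $\mu_c=\delta_z$. Then $\{R\delta_z>t\}\subset B_t:=B(z,t^{-1/s})$, and $\cp(B_t)=c_{d,\alpha}/t$ by \eqref{eq6.1}. If $t$ is large, $\lambda$ is finite and carried by $B_t$, and $R\lambda\le1$, then $I\lambda\le1+C\|\lambda\|$ by \eqref{eq6.2}. Hence $\|\lambda\|\le(1+C\|\lambda\|)c_{d,\alpha}/t$, which yields $\limsup_tt\Cp(B_t)\le c_{d,\alpha}$. For $x\ne z$ the function $r(x,\cdot)$ is continuous at $z$, so by (C1),
\[
\limsup_{t\to\infty}t\BP_x(\sigma_{\{R\delta_z>t\}}<\infty)\le\limsup_{t\to\infty}tR\gamma_{B_t}(x)\le c_{d,\alpha}r(x,z).
\]
By \eqref{eq2.1} and dominated convergence, we may integrate this with respect to $\pi$. In view of Lemma \ref{lem5.1}, the lower bounds are attained.

Finally, points have zero capacity, and $D$ contains a self-similar Cantor set of dimension $s$. The $s$-dimensional Hausdorff measure on this set is positive and finite and satisfies the growth condition, and the set has zero capacity (see \cite[Theorems 4.14, 8.7]{M}).
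\end{proof}

\section{Examples and remarks}
\label{sec7}

\begin{example}
(Nonsymmetric and degenerate operators). Let $Y$ be any L\'evy process in $\BR^d$. Let $X$ and $\hat X$ be $Y$ and $-Y$ killed on leaving an open set $D$. They are in weak duality with respect to the Lebesgue measure, so Theorem \ref{th4.1} applies whenever they are transient. This covers operators with drift or with nonsymmetric jumps, and the parabolic operators $\partial_t+(-\Delta)^{\alpha/2}$. It also covers operators without a Green function. An example is $L=\Delta_x$ on $\BR^3_x\times\BR_y$, for which $\delta_0\otimes dy$ is a concentrated measure in $\MM^+$.
\end{example}

\begin{remark}
(Local operators). If $u(X)$ is continuous up to the lifetime, then $|u|(X_{\sigma_{A_t}})=t\vee|u|(X_0)$ on $\{\sigma_{A_t}<\infty\}$. Theorem \ref{th4.1}(i) then gives $t\BP_\pi(u^*>t)\to\langle R|\mu_c|,\pi\rangle$. This is the analogue of the formulas of \cite{AGY,ELY}, and it agrees with the value $c_{d,2}=1$. By Theorem \ref{th6.5}, for $\alpha<2$ no such identity holds with a constant independent of $\mu$.
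\end{remark}

\begin{example}
(Condition (H)). Let $m$ be the Lebesgue measure. Condition (H) holds if $r(x,y)$ is comparable to $|x-y|^{\alpha-d}$ on compact sets for some $0<\alpha<d$. It also holds for every nondegenerate symmetric $\alpha$-stable process in $D=\BR^d$, $\alpha<d$, however singular its L\'evy measure. Indeed, the transition density is continuous and positive at the origin. By scaling, for each ball $B$ there is $\tau$ such that $p_\tau(y,\cdot)\ge c\,m_B$ for all $y\in B$, where $c>0$ does not depend on $B$. Hence $v(y)\ge p_\tau v(y)\ge c\langle v,m_B\rangle$ for every excessive $v$.
\end{example}

For isotropic operators we can say exactly when the conclusion of Theorem \ref{th5.2} is true.

\begin{proposition}
\label{prop7.4}
In the symmetric setting, let $D=\BR^d$ and let $m$ be the Lebesgue measure. Suppose that $r(x,y)=g(|x-y|)$, where $g$ is finite, continuous and strictly decreasing on $(0,\infty)$, and $g(0)=g(0+)=\infty$. The following are equivalent.
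\begin{enumerate}[\rm(i)]
\item Condition {\rm(H)} holds.
\item Conditions {\rm(a)--(d)} of Theorem \ref{th5.2} are equivalent for every bounded $\mu$.
\item There is $C$ such that $\int_{B(0,a)}g(|x|)\,dx\le Ca^dg(a)$ for $0<a\le1$.
\end{enumerate}
If {\rm(iii)} fails, then the concentrated measure $\mu=\delta_0$ satisfies {\rm(b)} and {\rm(c)}.
\end{proposition}
\begin{proof}
By Theorem \ref{th5.2}, (i) implies (ii). Let $\mu=\delta_0$, which is concentrated because $g(0+)=\infty$. Then $\{u>g(a)\}=B(0,a)$. If $\lambda$ is carried by this ball and $R\lambda\le1$, then integrating $R\lambda$ over $B(0,2a)$ gives $\|\lambda\|\int_{B(0,a)}g(|x|)\,dx\le m(B(0,2a))$. Hence
\begin{equation}
\label{eq7.1}
g(a)\Cp(u>g(a))\le\frac{m(B(0,2a))\,g(a)}{\int_{B(0,a)}g(|x|)\,dx}.
\end{equation}
If (iii) fails, then the right-hand side tends to zero along some sequence $a\to0$, so (c) holds. By (C1), (b) then holds for every weight $\rho$ with $R\rho$ bounded. This proves the last assertion and shows that (ii) implies (iii).

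Assume (iii). By continuity, it holds for $a$ in any bounded interval, with a different constant. It implies that $g(a/2)\le C'g(a)$ on that interval. Let $x,z$ lie in a compact set and let $a\le1$. If $|x-z|\ge2a$, then the values of $r(x,\cdot)$ on $B(z,a)$ are therefore comparable. If $|x-z|<2a$, then $B(z,a)\subset B(x,3a)$. In this case the average of $r(x,\cdot)$ over $B(z,a)$ is at most $C''g(3a)\le C''\inf_{B(z,a)}r(x,\cdot)$. Thus (H) holds.
\end{proof}

\begin{example}
(Geometric stable operators). Let $L=-\log(1+(-\Delta)^{\alpha/2})$ on $\BR^d$, where $0<\alpha\le2$ and $d\ge3$. The associated process is a subordinate Brownian motion, and Proposition \ref{prop7.4} applies. By \cite{SSV}, $g(a)$ is comparable to $a^{-d}\log^{-2}(1/a)$ as $a\to0$. For $\mu=\delta_0$, \eqref{eq7.1} gives $t\Cp(u>t)=O(1/\log t)$. Hence $t\BP_{\rho\cdot m}(u^*>t)\to0$ whenever $R\rho$ is bounded, although by Theorem \ref{th4.1} the process $u(X)$ is not of class (D) under $\BP_{\rho\cdot m}$.
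\end{example}

\begin{remark}
By (C3) and Theorem \ref{th6.5}, solutions of \eqref{eq1.1} with $\alpha<2$ also satisfy $\liminf_{t\to\infty}t^{-1}\EE(T_tu,T_tu)\ge c_{d,\alpha}\|\mu_c\|$. We do not determine the best constant in this energy estimate.
\end{remark}

\end{document}
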